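\documentclass[a4paper]{article}
\usepackage{amsmath}
\begin{document}
\title{A proof by interpolation of the number of real nodes of Escudero's surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The real nodes of Escudero's surfaces of degree $3q$ are counted by an
elementary argument. Interpolation at roots of unity shows that the local
extrema of the underlying product of lines correspond to the cubic divisors,
with constant term and leading coefficient fixed, of three binomials.

\bigskip\par
{\it Keywords}: nodal surfaces, line arrangements, real algebraic geometry.
\end{abstract}

\section{Introduction}

The search for surfaces with many nodes goes back to Cayley's cubic, which has
four, and Kummer's quartic, which has sixteen. A node is a singular point at
which the Hessian of a local equation is nondegenerate. A real node is called
conical if this Hessian is indefinite.

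For arbitrary degree $m$, Chmutov \cite{chm} obtained about $5m^3/12$ nodes by
adding a Chebyshev polynomial to a folding polynomial of the root lattice
${\bf A}_2$. Breske, Labs and van Straten \cite{blvs} gave a version in which
the folding polynomial is a product of real lines and all nodes are real. For
$m=3q$, Escudero \cite{esc11} found another arrangement $\Sigma_C$, coming from
substitution tilings, which raises the number of real nodes to
\begin{equation}\label{mu}
\mu_{\bf R}=\binom m2\Big\lfloor\frac m2\Big\rfloor+
\Big(1+\frac{m(m-3)}3\Big)\Big\lfloor\frac{m-1}2\Big\rfloor .
\end{equation}

The difficulty lies in finding the critical points and values of the product of
the lines. In \cite{esc11} they are described through auxiliary arrangements
and enumerated by lists of indices. The shortest proof we know is in
\cite{esc13}, and it follows Chmutov's method, as do the later treatments
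(see \cite[Section 4]{esc25}). The polynomial is defined through the
generalized cosine of ${\bf A}_2$, whose Jacobian and fundamental triangle have
to be determined. A trigonometric system is solved, and five families of
lattice points are counted inside the triangle. The Hessian is checked on
these families, and the total $(m-1)^2$ shows that no point has been missed.
To return to $\Sigma_C$, one must also identify the polynomial with the
product of the lines.

Here we work with the product itself. Its two logarithmic derivatives turn out
to be, up to constants, the two top coefficients of an interpolation
polynomial. This gives all the complex critical points off the lines at once,
together with their values and their reality, and a single count finishes the
proof. No nonlinear change of variables, fundamental region or B\'ezout bound
is needed. The complete proof is in Sections 2 and 4, and it covers the
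surfaces of \cite{blvs} as well. Section 3 only matches our notation with that
of \cite{esc11}.

We have not found the interpolation step in the literature, but the other
ingredients are known. The cubic (\ref{f}) is the classical equation of the
tangents to the deltoid (see \cite{bow}), and arrangements of this kind appear
in \cite{fp}. The count of triples is familiar from the orchard problem
\cite{bgs}, and the use of logarithmic concavity is standard \cite{var}. The
position of the extrema at triple points is Escudero's observation
\cite{esc11}. Distinct numbers with equal $m$-th powers also describe the
critical points of Gepner's fusion potentials \cite{gep}.

\section{The line arrangements and the surfaces of degree $m$}

On ${\bf C}^2$ we use the linear coordinates $u=x+iy$, $v=x-iy$. To each point
we attach the cubic
\begin{equation}\label{f}
f(t)=1-vt+ut^2-t^3=(a-t)(b-t)(c-t),\qquad abc=1 .
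\end{equation}
This is a bijection between the points of ${\bf C}^2$ and the unordered triples
$a,b,c$ with product $1$, repetitions being allowed. If $|a|=|b|=|c|=1$, then
$v=a^{-1}+b^{-1}+c^{-1}=\bar u$, so the point is real.

Let $m\ge3$ and $\zeta=e^{2i\tau}$, where $\tau=\pi/6$ or $\tau=\pi/2$. In both
cases $\zeta^3=-1$. Let $R$ be the set of the $m$ roots of $t^m=\zeta$, and put
\begin{equation}\label{J}
J(x,y):=\prod_{r\in R}f(r)=(a^m-\zeta)(b^m-\zeta)(c^m-\zeta).
\end{equation}
Escudero's case is $\zeta=e^{i\pi/3}$ with $m=3q$. For $\zeta=-1$, expanding
(\ref{J}) gives $2+a^m+b^m+c^m+a^{-m}+b^{-m}+c^{-m}$, which is the real folding
polynomial of \cite{blvs}.

Each factor $f(r)$ defines a real line, because
\[
f(e^{2i\theta})=2ie^{3i\theta}\ell_\theta,\qquad
\ell_\theta(x,y):=x\sin\theta+y\cos\theta-\sin3\theta .
\]
The elements of $R$ correspond to $\theta_\nu=(\tau+\nu\pi)/m$,
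$\nu=0,\dots,m-1$. These angles add up to $\tau+(m-1)\pi/2$, hence
\begin{equation}\label{lines}
J=2^m\,i e^{3i\tau}\prod_{\nu=0}^{m-1}\ell_{\theta_\nu}\in{\bf R}[x,y],
\end{equation}
the constant being $-2^m$ for $\tau=\pi/6$ and $2^m$ for $\tau=\pi/2$.

No two of the lines are parallel. No three are concurrent, since $a,b,c\in R$
would give $1=(abc)^m=\zeta^3=-1$. The critical points of $J$ with value $0$ are
therefore the $N_0=\binom m2$ vertices of the arrangement, and each is a real
nondegenerate saddle.

The surfaces to be studied are the closures in ${\bf P}^3({\bf C})$ of
\begin{equation}\label{P}
P(x,y,z):=J(x,y)+h(z)=0,\qquad h(z):=\tfrac12\big(T_m(z)+1\big),
\end{equation}
where $T_m(\cos\phi)=\cos m\phi$. The derivative $h'$ has the $m-1$ simple zeros
$\cos(k\pi/m)$, $0<k<m$. The odd $k$ give $\lfloor m/2\rfloor$ minima of $h$
with value $0$, and the even $k$ give $\lfloor(m-1)/2\rfloor$ maxima with
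value $1$.

There are no singular points at infinity. Indeed, the leading form of $P$ is
$2^{m-2}z^m$ plus a binary form in $x,y$ without repeated factors, so its three
partial derivatives vanish together only at the origin.

\section{The polynomials of degree $m=3q$ associated with $\Sigma_C$}

In this section $\zeta=e^{i\pi/3}$ and $m=3q$. We check that $J(x,y)$ and
$J(x,-y)$ are the polynomials called $\bar J^C_m$ and $J^C_m$ in \cite{esc11}.

The factors of $\bar J^C_m$ in \cite[eqs.~(9), (10)]{esc11} are
$\bar L_{6\nu+1,m}$, where $\bar L_{k,m}=\ell_\theta/\cos\theta$ with
$\theta=k\pi/6m$. The identity
$\prod_{\nu=0}^{m-1}2\sin(\phi+\nu\pi/m)=2\sin m\phi$, taken at
$\phi=\pi/2+\pi/6m$, turns (\ref{lines}) into
\[
J=-2\sin\Big(\frac{m\pi}2+\frac\pi6\Big)\prod_{\nu=0}^{m-1}\bar L_{6\nu+1,m}.
\]
For $q\equiv1,2,3,0\pmod 4$ the constant is $\sqrt3,\,1,\,-\sqrt3,\,-1$, as in
\cite[eq.~(10)]{esc11}. Thus $J=\bar J^C_m$.

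The polynomial $J^C_m$ is defined from the lines of $\Sigma_C$. By
$\cos(\pi-\alpha)=-\cos\alpha$, the cases in their definition
\cite[Section 2]{esc11} combine into
\[
y=x\tan\phi-\sum_{k=1}^{2\nu}\cos\frac{k\pi}m,\qquad
\phi=\frac{\nu\pi}m,\quad 0\le\nu<m,
\]
read as $x=0$ when $\phi=\pi/2$. With $\delta=\pi/2m$, the sum equals
$\sin(2\phi+\delta)/(2\sin\delta)-\frac12$. Multiplying by
$4\sin\delta\cos\phi$, we obtain
\[
X\sin\phi-Y\cos\phi=\sin(3\phi+\delta),\qquad
X=4x\sin\delta-\cos\delta,\quad Y=(4y-1)\sin\delta,
\]
which is also correct for $\phi=\pi/2$. In the rotated coordinates
$x'+iy'=e^{i\delta/3}(X+iY)$ this reads $\ell_{\theta_\nu}(x',-y')=0$. These are
the coordinates of \cite[eq.~(7)]{esc11}, where the product of the lines is
scaled to have the value $-1$ at the origin. Since
$J(0,0)=(1-\zeta)^3=-1$, we get $J^C_m(x,y)=J(x,-y)$. Escudero's surface
$P^C_m=0$ is therefore the mirror image of (\ref{P}).

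\section{The local extrema of $J$ and the count of the real nodes}

We return to any $m\ge3$ and either value of $\zeta$. The remaining critical
points are given by the following criterion.

\medskip
{\it A point of ${\bf C}^2$ is a critical point of $J$ with nonzero value if
and only if $a,b,c$ are distinct and $a^m=b^m=c^m$.}
\medskip

To prove it, take a point with $J\ne0$. Let $g(t)=\sum_{j=0}^{m-1}g_jt^j$ be the
polynomial with $g(r)=1/f(r)$ for all $r\in R$. The power sum
$\sum_{r\in R}r^k$ equals $m\zeta$ for $k=m$ and vanishes when $m$ does not
divide $k$. Hence
\begin{equation}\label{key}
\frac{\partial_uJ}J=\sum_{r\in R}r^2g(r)=m\zeta\,g_{m-2},\qquad
\frac{\partial_vJ}J=-\sum_{r\in R}r\,g(r)=-m\zeta\,g_{m-1}.
\end{equation}
So the point is critical exactly when $\deg g\le m-3$. In that case $fg-1$ has
degree at most $m$ and vanishes on $R$, which gives
\[
fg=1+\lambda(t^m-\zeta).
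\]
Here $\lambda\ne0$, as $f$ is not constant, so $f$ divides a binomial
$t^m-\kappa$. Since $\kappa=a^m\neq0$, this binomial has simple roots, and
$a,b,c$ are distinct.

Conversely, let $a,b,c$ be distinct with a common $m$-th power $\kappa$. Then
$\kappa^3=(abc)^m=1$, so $\kappa\ne\zeta$ and $J\ne0$. The interpolation
polynomial is $g=(t^m-\kappa)/((\zeta-\kappa)f)$, of degree $m-3$. This proves
the criterion.

At these points $\kappa^3=1$, so $a,b,c$ are roots of unity and the point is
real. The number $\rho=-\zeta/\kappa$ is a cube root of unity, and (\ref{J})
gives
\begin{equation}\label{val}
J=(\kappa-\zeta)^3=(1+\rho)^3=
\begin{cases}8&\text{if }\kappa=-\zeta,\\
-1&\text{for the other two }\kappa.\end{cases}
\end{equation}
At a real critical point with $J\ne0$ we have, by (\ref{lines}),
\[
\frac{\operatorname{Hess}J}J=\operatorname{Hess}\log|J|
=-\sum_\nu\Big(\frac{d\ell_{\theta_\nu}}{\ell_{\theta_\nu}}\Big)^2 .
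\]
This form is negative definite, since the lines are not all parallel. The
points with value $-1$ are thus nondegenerate minima, and those with value $8$
are nondegenerate maxima.

To count them, fix a cube root of unity $\kappa$. There are $m^2$ ordered
triples of roots of $t^m=\kappa$ with $abc=1$: choose $a$ and $b$ freely, and
then $c^m=\kappa^{-2}=\kappa$. Each of the conditions $a=b$, $b=c$, $c=a$ holds
for $m$ of these triples. Any two of the conditions force $a=b=c$, which holds
for $e_\kappa:=\#\{a: a^3=1,\ a^m=\kappa\}$ triples. So $\kappa$ contributes
\begin{equation}\label{count}
\frac{m^2-3m+2e_\kappa}6
\end{equation}
critical points. If $3\mid m$, then $e_1=3$ and the other two $e_\kappa$ vanish.
If $3\nmid m$, every $e_\kappa$ is $1$. By (\ref{val}) and (\ref{count}), the
numbers $N_{-1}$ of minima and $N_8$ of maxima are
\[
\begin{array}{l|cc}
 & N_{-1} & N_8\\ \hline
3\mid m,\ \ \zeta=e^{i\pi/3} & 1+m(m-3)/3 & m(m-3)/6\\
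3\mid m,\ \ \zeta=-1 & m(m-3)/3 & 1+m(m-3)/6\\
3\nmid m & (m-1)(m-2)/3 & (m-1)(m-2)/6
\end{array}
\]
The additional minimum of $\Sigma_C$ is now explained. For $3\mid m$ the value
$\kappa=1$ contributes one point more than each of the others. It gives maxima
when $\zeta=-1$, but minima when $\zeta=e^{i\pi/3}$.

A singular point of (\ref{P}) consists of a critical point of $J$ and a critical
point of $h$ whose values add up to zero. It therefore pairs a saddle of $J$
with a minimum of $h$, or a minimum of $J$ with a maximum of $h$. In both cases
the point is real. The Hessian of $P$ is the direct sum of those of $J$ and $h$,
so it is nondegenerate and indefinite. We have proved the following result.

\medskip
{\it The singular points of the projective surface {\rm(\ref{P})} are exactly
\[
\binom m2\Big\lfloor\frac m2\Big\rfloor+N_{-1}\Big\lfloor\frac{m-1}2\Big\rfloor
\]
real conical nodes. In particular, for every $m=3q$, $q\ge1$, Escudero's surface
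$P^C_m=0$ has the number {\rm(\ref{mu})} of real nodes and no other
singularities. This is $\lfloor(m-1)/2\rfloor$ more than the real Chmutov
surface of the same degree.}
\medskip

For $m=3,6,9,12,15,18$ the numbers are $4$, $59$, $220$, $581$, $1162$, $2105$.

The related statements in \cite[Section 4]{esc11} follow quickly. Let $m=3q$ and
$\zeta=e^{i\pi/3}$. The line $\bar L_{k,m}=0$ is $f(t)=0$ for $t=e^{ik\pi/3m}$,
and $t^m=e^{ik\pi/3}$. By the criterion and (\ref{val}), the minima are the
triple points of the two families $k\equiv0$ and $k\equiv2\pmod6$, and the
maxima are those of the family $k\equiv4\pmod 6$.

On the line $y=0$ the roots of $f$ are $1,b,b^{-1}$, with $x=1+b+b^{-1}$. Then
(\ref{J}) gives the known identity $J(x,0)=1-2T_m\big(\frac{x-1}2\big)$.
Consequently the polynomial of \cite[eq.~(16)]{esc11} is
\[
Q^C_m(x,y,z)=P^C_m\Big(x,y,\frac{1-z}2\Big),
\]
and this surface and its mirror image also have $\mu_{\bf R}$ real nodes.

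Finally, the singular points of the threefold $J(x_0,x_1)=J(x_2,x_3)$ are the
pairs of critical points of $J$ with equal values. They are
$N_0^2+N_{-1}^2+N_8^2$ real nodes. By the table, this exceeds the number
obtained with $\zeta=-1$ by $m(m-3)/3=3q(q-1)$.

\begin{thebibliography}{99}
\bibitem{bow} J. P. Bowman, {\em Geometry and algebra of the deltoid map.}
arXiv:2005.05461 (2020).

\bibitem{blvs} S. Breske, O. Labs, D. van Straten, {\em Real line arrangements
and surfaces with many real nodes.} In Geometric Modeling and Algebraic
Geometry, Springer (2008) 47--54.

\bibitem{bgs} S. A. Burr, B. Gr\"unbaum, N. J. A. Sloane, {\em The orchard
problem.} Geom. Dedicata {\bf 2} (1974) 397--424.

\bibitem{chm} S. V. Chmutov, {\em Examples of projective surfaces with many
singularities.} J. Algebraic Geom. {\bf 1} (1992) 191--196.

\bibitem{esc11} J. G. Escudero, {\em A construction of algebraic surfaces with
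many real nodes.} arXiv:1107.3401 (2011).

\bibitem{esc13} J. G. Escudero, {\em On a family of complex algebraic surfaces
of degree $3n$.} arXiv:1302.6747 (2013).

\bibitem{esc25} J. G. Escudero, {\em Special curves and Hamiltonian systems
from polynomial eigenfunctions of an elliptic operator.} arXiv:2508.17065
(2025).

\bibitem{fp} Z. F\"uredi, I. Pal\'asti, {\em Arrangements of lines with a large
number of triangles.} Proc. Amer. Math. Soc. {\bf 92} (1984) 561--566.

\bibitem{gep} D. Gepner, {\em Fusion rings and geometry.} Comm. Math. Phys.
{\bf 141} (1991) 381--411.

\bibitem{var} A. Varchenko, {\em Critical points of the product of powers of
linear functions and families of bases of singular vectors.} Compositio Math.
{\bf 97} (1995) 385--401.
\end{thebibliography}
\end{document}
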